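\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\usepackage[margin=1.25in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\ncl}[1]{\langle\!\langle #1 \rangle\!\rangle}

\title{Surgery obstructions and rotations of the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sivek and Zentner determined which of Motegi's graph manifolds are non-integral surgeries on knots in $S^3$, and deduced that infinitely many of them are not surgeries on knots at all, although their fundamental groups have weight one. We give a short proof of these results. It keeps the Gordon--Luecke classification of non-integral toroidal surgeries on hyperbolic knots, but needs neither $SU(2)$ representations nor the Miyazaki--Motegi theorem on Seifert fibered surgeries in solid tori. The key step is an elementary argument about two rotations of the plane.
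\end{abstract}

\maketitle

\section{Introduction}

If a 3-manifold is Dehn surgery on a knot in $S^3$, then its fundamental group has weight one: it is the normal closure of a meridian. The converse fails even for irreducible manifolds. Boyer and Lines \cite{BL} showed this with a Casson-type invariant, and Hom, Karakurt, and Lidman \cite{HKL} found homology sphere examples with Heegaard Floer homology. Sivek and Zentner \cite{SZ} later gave examples for which no gauge theory or Floer homology is needed.

Their examples belong to a family introduced by Motegi \cite{Mot}. Given nontrivial torus knots $T_{a,b}$ and $T_{c,d}$ with exteriors $E_{a,b}$ and $E_{c,d}$, let
\[ Y(T_{a,b},T_{c,d}) = E_{a,b} \cup_{T^2} E_{c,d}, \]
where the meridian on each side is identified with the Seifert fiber on the other. In this paper we give a simpler proof of the following three theorems of \cite{SZ}.

\begin{theorem}[Theorem~\ref{thm:opposite}] \label{thm:main-opposite}
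For coprime $a,b>2$, no Dehn surgery on a knot in $S^3$ produces $Y(T_{a,b},T_{-a,b})$, provided that $ab$ lies outside a certain set $S\subset\N$ of density zero.
\end{theorem}

\begin{theorem}[Theorem~\ref{thm:same}] \label{thm:main-same}
For a nontrivial torus knot $T_{a,b}$, no Dehn surgery on a knot in $S^3$ produces $Y(T_{a,b},T_{a,b})$, provided that $|ab|$ lies outside a certain set $S'\subset\N$ of density zero.
\end{theorem}

The exceptional sets are the same as in \cite{SZ}:
\begin{align*}
S &= \{ n\in\N \mid \text{every odd prime factor of } n^2+1 \text{ is } 1 \bmod 8\},\\
S' &= \{ n\in\N \mid \text{at least one of } n-1,\ n+1 \text{ has no prime factor } \equiv 3 \bmod 4\}.
\end{align*}
They come from the linking form, which quickly disposes of integral slopes. The substance of both theorems is the following classification. We abbreviate
\[ Y_{l,m} = Y(T_{l,lm-1},T_{2,-(2m-1)}) \]
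whenever both of these torus knots are nontrivial.

\begin{theorem}[Theorem~\ref{thm:nonintegral}] \label{thm:main-nonintegral}
The manifolds $Y(T_{a,b},T_{c,d})$ which are non-integral surgeries on knots in $S^3$ are exactly the $\pm Y_{l,m}$. Every such surgery is the half-integral toroidal surgery on an Eudave-Mu\~noz knot.
\end{theorem}

The crux is to exclude a satellite knot whose companion torus stays incompressible after surgery. Sivek and Zentner use a theorem of Miyazaki and Motegi \cite{MM} to show that such a knot would be an iterated torus knot. They then classify the $SU(2)$-cyclic surgeries on all iterated torus knots, drawing on two earlier papers \cite{SZ-pillowcase,SZ-menagerie}.

We replace this entire chain with Lemma~\ref{lem:rotations} and Proposition~\ref{prop:compresses}. In the group of the surgered solid torus, we kill the meridian of the companion. This leaves $\Z/c * \Z/d$, which acts on the plane by rotations about two different points. When the slope is not an integer, the angles can be chosen so that the meridian of the satellite is a translation and its longitude is a nontrivial rotation. These commute, so the translation is trivial. The action therefore factors through the group of the original solid torus, which is absurd because that group is cyclic.

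Representations into $SU(2)$ are used a second time in \cite{SZ}, to help decide which Eudave-Mu\~noz surgeries have the form $Y(T_{a,b},T_{c,d})$. We read this off from their Seifert invariants by adding two pairs of fractions.

Apart from standard 3-manifold topology, we rely on Gordon and Luecke's classification \cite{GL04} of non-integral toroidal surgeries on hyperbolic knots, on the known description of those surgeries, and on results of Culler--Gordon--Luecke--Shalen \cite{CGLS} and Gordon \cite{Gor} about companion tori which compress. The proof in \cite{SZ} needs each of these too, so no new theorem is imported in exchange for the ones removed. Our use of \cite{CGLS,Gor} and our treatment of integral slopes follow \cite{SZ}. Ni and Zhang \cite{NZ} first recognized Motegi's manifolds among the Eudave-Mu\~noz surgeries, and the uniqueness of the incompressible torus is already used in \cite{SZ} to exclude some of the other such surgeries. Affine actions of knot groups on $\C$ go back to Burde \cite{Bur} and de~Rham \cite{dR}. Proposition~\ref{prop:compresses} amounts to ruling out certain reducible surgeries on knots in $S^1\times S^2$, a problem which Scharlemann \cite{Sch} treated in much greater generality using sutured manifolds; we do not use his theorem.

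\subsection*{Organization}
Section~\ref{sec:splicing} collects basic facts about $Y(T_{a,b},T_{c,d})$. Sections~\ref{sec:em} and~\ref{sec:satellites} deal with hyperbolic knots and satellite knots respectively, and Section~\ref{sec:proofs} assembles the proofs of the three theorems. We do not revisit the results of \cite{SZ} on $SU(2)$-cyclic surgeries or on changemakers.

\section{Motegi's graph manifolds} \label{sec:splicing}

We recall some standard properties of a nontrivial torus knot exterior $E_{a,b}$; see \cite{Jac,Mos}. It is irreducible, its boundary is incompressible, and every incompressible torus in it is boundary parallel. It has a unique Seifert fibration up to isotopy, with base a disk and two singular fibers of orders $|a|$ and $|b|$. On the boundary, the fiber is $\sigma=ab\mu+\lambda$, where $\mu$ and $\lambda$ are the meridian and longitude. In
\[ \pi_1(E_{a,b})=\langle x,y\mid x^a=y^b\rangle \]
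the fiber is $x^a$, so
\begin{equation} \label{eq:kill-fiber}
\pi_1(E_{a,b})/\ncl{\sigma}\cong \Z/a * \Z/b .
\end{equation}
Every Dehn filling along a slope other than $\sigma$ is Seifert fibered, and only the filling along $\mu$ is $S^3$.

Let the subscripts $1$ and $2$ refer to $E_{a,b}$ and $E_{c,d}$, so that $Y=Y(T_{a,b},T_{c,d})$ is defined by the orientation-reversing gluing $\mu_1=\sigma_2$, $\sigma_1=\mu_2$. It is enough to specify these as unoriented slopes: this determines an orientation-reversing gluing up to an overall sign, which does not matter because torus knots are invertible. Mirroring both knots reverses the orientation of $Y$.

\begin{lemma} \label{lem:torus}
The manifold $Y$ is irreducible and not Seifert fibered, and up to isotopy the gluing torus is its unique incompressible torus. The oriented manifold $Y$ determines the unordered pair of knots $\{T_{a,b},T_{c,d}\}$.
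\end{lemma}

\begin{proof}
Both pieces are irreducible with incompressible boundary, so $Y$ is irreducible and the gluing torus is incompressible. The fibers of the two pieces do not match, so this torus is the JSJ decomposition of $Y$, and $Y$ is not Seifert fibered. Any incompressible torus can be isotoped into a JSJ piece, where it is boundary parallel. Finally, if we fill either piece along the fiber of the other, then we get $S^3$, and the core of the filling is the corresponding torus knot.
\end{proof}

\begin{lemma}[{cf.\ \cite[\S2]{SZ}}] \label{lem:homology}
The group $\pi_1(Y)$ has weight one, $H_1(Y)$ is cyclic of order $|abcd-1|$, and the linking form satisfies $\ell_Y(\mu_2,\mu_2)=\pm\frac{ab}{abcd-1}$.
\end{lemma}

\begin{proof}
Killing $\mu_1$ kills $\pi_1(E_{a,b})$, hence $\sigma_1=\mu_2$, hence $\pi_1(E_{c,d})$. On the gluing torus we have $\lambda_1=\mu_2-ab\mu_1$ and $\lambda_2=\mu_1-cd\mu_2$, and $H_1(Y)$ is the quotient of $\Z\mu_1\oplus\Z\mu_2$ by these two classes. Moreover
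\[ (1-abcd)\mu_2=\lambda_1+ab\lambda_2 . \]
The right side bounds $F_1+abF_2$, where the $F_i$ are Seifert surfaces in the two pieces. A copy of $\mu_2$ pushed into $E_{c,d}$ misses $F_1$ and meets $F_2$ once, which gives the linking number.
\end{proof}

\section{The Eudave-Mu\~noz surgeries} \label{sec:em}

Let $P$ be a pair of pants with oriented boundary curves $s,s_1,s_2$, and let $f$ be the fiber of $P\times S^1$. Given non-integers $\alpha=a'/a$ and $\beta=b'/b$ in lowest terms, with denominators of either sign, let $D(\alpha,\beta)$ be the Seifert fibered space obtained by filling $P\times S^1$ along $as_1+a'f$ and $bs_2+b'f$. Its boundary is an incompressible torus with basis $(s,f)$. We orient $D(\alpha,\beta)$ so that this basis is oriented like the basis $(\mu,\lambda)$ of a knot exterior.

Filling $D(\alpha,\beta)$ along $s$ produces a union of two solid tori whose meridians have distance $|a'b+ab'|$. This is $S^3$ exactly when
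\begin{equation} \label{eq:sphere}
\alpha+\beta=\frac{\epsilon}{ab} \qquad\text{for some } \epsilon=\pm1 .
\end{equation}
In that case $D(\alpha,\beta)$ is the exterior of a regular fiber of $S^3$, and $f=\epsilon ab\cdot s$ in its homology. Thus it is the exterior of $T_{a,\epsilon b}$, with meridian $s$.

Write $M(\alpha,\beta;\gamma,\delta)$ for the union of $D(\alpha,\beta)$ and $D(\gamma,\delta)$ along an orientation-reversing map which matches the slope $s$ on each side with the slope $f$ on the other.

Eudave-Mu\~noz \cite{EM97} constructed hyperbolic knots $k(l,m,n,p)$, indexed by certain quadruples of integers with $np=0$, each with a distinguished half-integral toroidal surgery. When $n=p=0$, the conditions on the parameters are
\begin{equation} \label{eq:allowed}
|l|\geq2,\qquad m\neq0,1,\qquad (l,m)\neq(-2,-1);
\end{equation}
see \cite[\S3]{GL06}. We need two published results about these knots.

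\begin{theorem}[{\cite[Theorem~1.1]{GL04}}] \label{thm:GL}
If a non-integral surgery on a hyperbolic knot in $S^3$ contains an incompressible torus, then it is the distinguished half-integral surgery on some $k(l,m,n,p)$.
\end{theorem}

\begin{theorem}[{\cite[Proposition~5.4]{EM02}, \cite[Lemma~3.1 and Corollary~3.2]{GL06}}] \label{thm:invariants}
Up to orientation, the distinguished surgery on $k(l,m,n,p)$ is
\[ M\left(-\frac1l,\ \frac{u}{lu+2p-1}\,;\ \frac{v}{2v+2n-1},\ -\frac12\right), \]
where $u=m+p-2mp$ and $v=2mn+1-m-n$. None of the four fractions is an integer.
\end{theorem}

In \cite{GL06} this manifold appears as a branched double cover, and the cases $p=0$ and $n=0$ are listed separately. The formula above specializes to both.

\begin{proposition} \label{prop:em}
Up to orientation, the manifolds $Y(T_{a,b},T_{c,d})$ which occur as distinguished surgeries on Eudave-Mu\~noz knots are exactly the $Y_{l,m}$.
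\end{proposition}

\begin{proof}
Let $M$ be the manifold in Theorem~\ref{thm:invariants}, and put $u'=lu+2p-1$ and $v'=2v+2n-1$. The fractions $u/u'$ and $v/v'$ are in lowest terms, because $2u\equiv1\pmod{2p-1}$ and $2v\equiv1\pmod{2n-1}$. We have
\[ -\frac1l+\frac{u}{u'}=\frac{1-2p}{lu'}, \qquad \frac{v}{v'}-\frac12=\frac{1-2n}{2v'} . \]
If $M$ is some $Y(T_{a,b},T_{c,d})$, then the two decompositions agree by Lemma~\ref{lem:torus}, so filling either piece of $M$ along the fiber of the other gives $S^3$. By \eqref{eq:sphere}, this forces $n,p\in\{0,1\}$. Conversely, for such $n$ and $p$ the discussion of \eqref{eq:sphere} shows that $M=Y(T_{l,(1-2p)u'},T_{2,(1-2n)v'})$. Since $np=0$, there are three cases:
\begin{align*}
(n,p)&=(0,0): & M&=Y(T_{l,lm-1},T_{2,1-2m})=Y_{l,m},\\
(n,p)&=(1,0): & M&=Y(T_{l,lm-1},T_{2,-1-2m})=-Y_{-l,-m},\\
(n,p)&=(0,1): & M&=Y(T_{l,lm-l-1},T_{2,1-2m})=-Y_{-l,1-m}.
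\end{align*}
Every $Y_{l,m}$ occurs in the first line, since \eqref{eq:allowed} says precisely that $T_{l,lm-1}$ and $T_{2,1-2m}$ are nontrivial.
\end{proof}

\section{Non-integral surgeries on satellite knots} \label{sec:satellites}

The following lemma is all the representation theory we will need.

\begin{lemma} \label{lem:rotations}
Let $G=\Z/c*\Z/d$, and let $\chi:G\to U(1)$ be a homomorphism which is nontrivial on both factors. If $\mu,\lambda\in G$ commute, with $\chi(\mu)=1$ and $\chi(\lambda)\neq1$, then $G/\ncl{\mu}$ is not abelian.
\end{lemma}

\begin{proof}
Let $x$ and $y$ generate the two factors, and let $G$ act on $\C$ by the rotations
\[ x\cdot z=\chi(x)z, \qquad y\cdot z=\chi(y)(z-1)+1 . \]
These do not commute, since $y$ moves the unique fixed point of $x$. Each $g\in G$ acts by a map of the form $z\mapsto\chi(g)z+t_g$, so $\mu$ is a translation and $\lambda$ has exactly one fixed point. As $\mu$ commutes with $\lambda$, it fixes this point, and so it acts trivially. The action therefore descends to $G/\ncl{\mu}$.
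\end{proof}

For the rest of this section, $K\subset S^3$ is a satellite knot with companion $L$. Thus $K$ lies in a tubular neighborhood $V$ of $L$, and $\partial V$ is essential (incompressible and not boundary parallel) in the exterior of $K$. Let $w\geq0$ be the winding number of $K$ in $V$, and let $\mu,\lambda$ and $\mu_L,\lambda_L$ be the meridians and longitudes of $K$ and $L$. If $X=V\ssm N(K)$, then
\begin{equation} \label{eq:pattern}
H_1(X)=\Z\mu\oplus\Z\lambda_L, \qquad \mu_L=w\mu, \qquad \lambda=w\lambda_L .
\end{equation}
We fix a slope $p/q$ in lowest terms, with $q\geq2$.

\begin{proposition} \label{prop:compresses}
If $S^3_{p/q}(K)\cong Y(T_{a,b},T_{c,d})$, then $\partial V$ compresses in $S^3_{p/q}(K)$.
\end{proposition}

\begin{proof}
The torus $\partial V$ splits $S^3_{p/q}(K)$ into the exterior of $L$ and the filling $W$ of $X$ along $p\mu+q\lambda$. Suppose that it is incompressible. By Lemma~\ref{lem:torus}, we may then identify these pieces with $E_{a,b}$ and $E_{c,d}$ respectively, after exchanging the two torus knots if necessary. Filling the first piece along $\mu_L$ gives $S^3$, so $\mu_L$ is the meridian of $E_{a,b}$ and hence the fiber of $W=E_{c,d}$. By \eqref{eq:kill-fiber},
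\[ G:=\pi_1(X)/\ncl{\mu^p\lambda^q,\ \mu_L}=\pi_1(W)/\ncl{\mu_L}\cong\Z/c*\Z/d . \]
The peripheral elements $\mu$ and $\lambda$ commute in $G$. Also $G/\ncl{\mu}$ is abelian, being a quotient of $\pi_1(X)/\ncl{\mu}=\pi_1(V)\cong\Z$.

By \eqref{eq:pattern}, the abelianization of $G$ is generated by $\mu$ and $\lambda_L$ with relations
\[ p\mu+qw\lambda_L=0, \qquad w\mu=0 . \]
Its order is $|cd|$, so $w\neq0$ and $|cd|=qw^2$. The relations allow us to define $\chi:G\to U(1)$ by
\[ \chi(\mu)=1, \qquad \chi(\lambda_L)=e^{2\pi i/(qw)}, \]
and then $\chi(\lambda)=e^{2\pi i/q}\neq1$ because $q\geq2$. The image of $\chi$ has order $qw$, which is a multiple of every prime factor of $|cd|=qw^2$. Since $|c|,|d|\geq2$ are coprime, this order divides neither $c$ nor $d$, so $\chi$ is nontrivial on both factors of $G$. Lemma~\ref{lem:rotations} now says that $G/\ncl{\mu}$ is not abelian, a contradiction.
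\end{proof}

What happens when $\partial V$ compresses is well known.

\begin{proposition}[\cite{CGLS,Gor}] \label{prop:cable}
If $\partial V$ compresses in $S^3_{p/q}(K)$, then $S^3_{p/q}(K)$ is also a surgery on $L$, along a slope whose denominator in lowest terms is at least $8$.
\end{proposition}

\begin{proof}
By \cite[Theorem~2.0.1]{CGLS}, if an essential torus in a knot exterior compresses in two Dehn fillings whose slopes have distance greater than $1$, then it cobounds a cable space with the boundary. Applying this to the slopes $1/0$ and $p/q$, we see that $K$ is a cable of $L$, say the $(k,w)$-cable, with $w\geq2$.

Put $\Delta=|p-qkw|$, which is nonzero since $p/q\notin\Z$. According to \cite[Corollary~7.3]{Gor}, if $\Delta>1$ then the surgered solid torus is Seifert fibered with incompressible boundary, and if $\Delta=1$ then $S^3_{p/q}(K)\cong S^3_{p/(qw^2)}(L)$. In the first case $\partial V$ would remain incompressible, so $\Delta=1$. Then $p=qkw\pm1$ is coprime to $qw^2$, and $qw^2\geq8$.
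\end{proof}

\section{Dehn surgery and Motegi's manifolds} \label{sec:proofs}

\subsection{Non-integral surgeries}

\begin{theorem} \label{thm:nonintegral}
The manifold $Y=Y(T_{a,b},T_{c,d})$ is $r$-surgery on a knot $K\subset S^3$ for some non-integral $r$ if and only if $Y\cong\pm Y_{l,m}$ for some $l$ and $m$. For any such surgery, $K$ is an Eudave-Mu\~noz knot and $r$ is its distinguished half-integral slope.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:em} realizes each $Y_{l,m}$ up to orientation, and mirroring the knot gives the other orientation. By the same proposition, it remains only to prove the last assertion.

Suppose first that $K$ is not a satellite. Non-integral surgeries on the unknot and on torus knots are Seifert fibered, and $Y$ is not, so $K$ is hyperbolic by Thurston's theorem \cite{Thu}. Since $Y$ contains an incompressible torus, the assertion follows from Theorem~\ref{thm:GL}. In particular $r$ has denominator $2$.

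Now suppose that $K$ is a satellite. Taking an innermost essential torus in its exterior, we get a companion $L$ which is not itself a satellite. By Propositions~\ref{prop:compresses} and~\ref{prop:cable}, $Y$ is a surgery on $L$ whose slope has denominator at least $8$. This contradicts the previous paragraph, applied to $L$.
\end{proof}

\begin{corollary} \label{cor:nonintegral}
If $Y(T_{a,b},T_{c,d})$ is a non-integral surgery on a knot in $S^3$, then one of $|a|,|b|,|c|,|d|$ equals $2$, and $abcd<0$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:nonintegral} and Lemma~\ref{lem:torus}, the two knots are $T_{l,lm-1}$ and $T_{2,1-2m}$, up to mirroring both. Since $|l|\geq2$ and $m\neq0$, the product $l(lm-1)$ has the same sign as $m$, whereas $2(1-2m)$ has the opposite sign.
\end{proof}

\subsection{Integral surgeries}

The remaining arguments are those of \cite[\S5.2]{SZ}, in condensed form.

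\begin{proposition} \label{prop:square}
If $Y=Y(T_{a,b},T_{c,d})$ is an integral surgery on a knot $K\subset S^3$, then $ab$ or $-ab$ is a square modulo $|abcd-1|$.
\end{proposition}

\begin{proof}
The slope must be $\pm(abcd-1)$, so the meridian $\mu$ of $K$ is a generator of $H_1(Y)$ with $\ell_Y(\mu,\mu)=\pm\frac1{abcd-1}$. Write $\mu_2=x\mu$ in $H_1(Y)$. Then Lemma~\ref{lem:homology} gives $x^2\equiv\pm ab\pmod{abcd-1}$.
\end{proof}

\begin{lemma} \label{lem:density}
The sets $S$ and $S'$ have density zero in $\N$.
\end{lemma}

\begin{proof}
Suppose that $A\subset\N$ misses a residue class modulo each prime in a set $\mathcal P$. By the Chinese remainder theorem, the upper density of $A$ is at most $\prod_{p\in\mathcal F}(1-\frac1p)$ for every finite $\mathcal F\subset\mathcal P$. Hence $A$ has density zero if $\sum_{p\in\mathcal P}\frac1p$ diverges. By Dirichlet's theorem, this sum diverges for the primes $p\equiv5\pmod 8$ and for the primes $p\equiv3\pmod4$.

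Modulo each prime $p\equiv5\pmod8$ there is a square root of $-1$, and $S$ misses its residue class. The set $S'$ is a union of two sets, which miss the classes of $1$ and of $-1$ respectively modulo each prime $p\equiv3\pmod4$.
\end{proof}

Together with Lemma~\ref{lem:density}, the next two results prove Theorems~\ref{thm:main-opposite} and~\ref{thm:main-same}.

\begin{theorem} \label{thm:opposite}
Let $a,b>2$ be coprime. If $Y(T_{a,b},T_{-a,b})$ is Dehn surgery on a knot in $S^3$, then $ab\in S$.
\end{theorem}

\begin{proof}
Since $a,b>2$, the slope is integral by Corollary~\ref{cor:nonintegral}. Put $n=ab$. Proposition~\ref{prop:square} gives an $x$ with $x^2\equiv\pm n$, and hence $x^4\equiv-1$, modulo $n^2+1$. If $p$ is an odd prime factor of $n^2+1$, then $x$ has order $8$ in $(\Z/p)^\times$, so $p\equiv1\pmod8$.
\end{proof}

\begin{theorem} \label{thm:same}
Let $T_{a,b}$ be a nontrivial torus knot. If $Y(T_{a,b},T_{a,b})$ is Dehn surgery on a knot in $S^3$, then $|ab|\in S'$.
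\end{theorem}

\begin{proof}
Since $(ab)^2>0$, the slope is integral by Corollary~\ref{cor:nonintegral}. Put $n=|ab|$. By Proposition~\ref{prop:square}, either $n$ or $-n$ is a square modulo $n^2-1$. Then $-1$ is a square modulo $n+1$ or modulo $n-1$ respectively, and so that number has no prime factor congruent to $3$ modulo $4$.
\end{proof}

For example, if $n=12k+10$ with $k\geq0$, then $3$ divides $n-1$ and $n+1\equiv3\pmod4$, so $n\notin S'$. The manifolds $Y(T_{2,6k+5},T_{2,6k+5})$ are therefore not surgeries on knots in $S^3$. By Lemmas~\ref{lem:torus} and~\ref{lem:homology}, they form an infinite family of irreducible rational homology spheres with weight-one fundamental groups.

\end{document}
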